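\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\RP}{\mathbb{RP}}
\let\div\undefined
\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\newcommand{\D}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\II}{\mathrm{II}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{The gap theorem for the $\pi_2$-systole\\ via a smooth Dirichlet problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a closed orientable 3-manifold with scalar curvature at least 1 that has nonzero $\pi_2$ and is not covered by $S^2\times S^1$. Using the weak inverse mean curvature flow, Xu showed that it contains a homotopically nontrivial sphere of area at most $24\pi(2-\sqrt2)/(4-\sqrt2)\approx5.44\pi$. We give a simpler proof, with the same constant. The weak flow is replaced by the level sets of a smooth solution of a Dirichlet problem on a compact domain. The properties of this solution that we need follow from classical elliptic theory and the Gauss--Bonnet theorem.
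\end{abstract}

\section{Introduction}

\noindent\textbf{1.1. The main result.} In what follows $(M,g)$ is a closed, connected, oriented Riemannian 3-manifold with scalar curvature $R_g$. When $\pi_2(M)\ne0$, its \textit{$\pi_2$-systole} $\sys\pi_2(M,g)$ is the infimum of the areas of immersions $S^2\to M$ that are not null-homotopic.

A positive lower bound on $R_g$ forces this quantity to be small. Bray, Brendle and Neves \cite{BBN} showed that
\[\sys\pi_2(M,g)\cdot\min_MR_g\leq8\pi,\]
and that equality holds only for quotients of the round cylinder. Related sharp inequalities are known for projective planes \cite{BBEN} and for surfaces of higher genus \cite{Nunes}. Xu \cite{Xu} discovered that the constant drops by a definite amount once the topology of the cylinder is ruled out. Our purpose is to give a simpler proof of his result.

\begin{theorem}[{Xu \cite[Theorem 1.1]{Xu}}]\label{thm:main}
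If $\pi_2(M)\ne0$ and $S^2\times S^1$ does not cover $M$, then every metric $g$ on $M$ satisfies
\begin{equation}\label{eq:main}
\sys\pi_2(M,g)\cdot\min_MR_g\leq24\pi\cdot\frac{2-\sqrt2}{4-\sqrt2}.
\end{equation}
\end{theorem}

Xu also derives a version for punctured 3-spheres from Theorem \ref{thm:main} by doubling \cite[Theorem 1.2]{Xu}. That derivation involves no flow, and we do not repeat it.

\vspace{9pt}

\noindent\textbf{1.2. Proof by a smooth Dirichlet problem.} Xu lifts a least area sphere to the universal cover and moves it by inverse mean curvature flow. Its area grows like $e^t$, so it cannot split into two nontrivial spheres before time $\log2$. Geroch's monotonicity formula \cite{Geroch} on $[0,\log2]$ then gives \eqref{eq:main}. We keep this plan, which is entirely his.

What makes that proof deep is the flow. It needs the weak solutions of Huisken and Ilmanen \cite{HI}, with their regularity theory and their proof of monotonicity across jumps. It also needs a properness theorem \cite{Xu2}, an isoperimetric inequality from \cite{CSC}, and a least area envelope to show that the initial sphere is outward minimizing. We use none of these. Instead we solve
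\begin{equation}\label{eq:pde}
\div\Big(e^{-u}\frac{\D u}{W}\Big)=0,\qquad W=\sqrt{|\D u|^2+\epsilon^2},
\end{equation}
on a compact domain, and work with the regular level sets of the smooth function $u$. Three points make this possible.

1. The growth of area is the divergence theorem applied to \eqref{eq:pde}.

2. Geroch's inequality already holds for fixed $\epsilon$, with an explicit error of order $\epsilon^2$ (Theorem \ref{thm:geroch}). The mean curvature of a level set is no longer equal to $|\D u|$, but the computation produces a negative square that absorbs the difference. So we never take a limit of the functions $u$ or of their level sets. Only the area, a function of one variable, has to converge as $\epsilon\to0$.

3. To solve the Dirichlet problem we alter the metric far from the initial sphere. The hypothesis that $S^2\times S^1$ does not cover $M$ serves only to keep the relevant level sets away from the altered region.

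Equation \eqref{eq:pde} is a variant of the regularization $\div(\D u/W)=W$ in \cite[Section 3]{HI}. Our gradient estimate and the alteration of the metric are modeled on that source. The use of Gauss--Bonnet on level sets of a smooth solution, and the treatment of critical values, follow Stern \cite{Stern}; the link between his identity and Geroch's is explained in \cite{BHKKZ}. Level sets of $p$-harmonic functions have replaced the flow in other problems \cite{AMMO,HMT}, and quantities of the same form as our $Q$ in \eqref{eq:Q} appear in that theory, notably in \cite{ABM} for positive scalar curvature bounds. What we believe to be new is the inequality in item 2 for equation \eqref{eq:pde}, and its application here.

Like Xu, we quote the existence of a least area sphere and the topological classification of positive scalar curvature 3-manifolds. Both are stated in Section \ref{sec:proof}. Everything else is textbook material or is proved below.

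\vspace{9pt}

\noindent\textbf{1.3. Further questions.} Our argument does not improve the constant in \eqref{eq:main}, and to our knowledge the best constant is still unknown. He and Li \cite{HL} constructed metrics on connected sums of two or more copies of $S^2\times S^1$ for which the left side of \eqref{eq:main} exceeds $4\pi$. It would be interesting to narrow the interval between $4\pi$ and $5.44\pi$.

\section{Preliminaries}\label{sec:prelim}

This section solves \eqref{eq:pde} and establishes the two properties of its level sets that we need.

\begin{defn}\label{def:band}
A \emph{band with a funnel} is a compact, connected, oriented Riemannian 3-manifold $N$ with the following structure. Its boundary is the disjoint union of nonempty closed surfaces $\Sigma$ and $\Sigma'$. The surface $\Sigma'=\{r=1\}$ has a collar $\{0\leq r\leq1\}\cong[0,1]\times\Sigma'$, called the funnel, on which the metric is
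\[\Lambda^2(dr^2+e^{2r}h)\]
for some constant $\Lambda\geq1$ and some metric $h$ on $\Sigma'$.
\end{defn}

Fix such an $N$ and a number $\epsilon>0$. Equation \eqref{eq:pde} is equivalent to
\begin{equation}\label{eq:nondiv}
Lu=|\D u|^2,\qquad\text{where}\quad L\varphi=\Delta\varphi-W^{-2}\,\D^2\varphi(\D u,\D u).
\end{equation}
The coefficient matrix of $L$ has eigenvalues $1,1,\epsilon^2/W^2$. Since \eqref{eq:nondiv} has no term of order zero, its solutions obey the strong maximum principle and the Hopf lemma.

\begin{theorem}\label{thm:exist}
Equation \eqref{eq:pde} has a smooth solution $u:N\to[0,1]$ with $u=0$ on $\Sigma$ and $u=1$ on $\Sigma'$. For every smooth $\zeta:N\to[0,1]$ it satisfies
\begin{equation}\label{eq:grad}
\zeta|\D u|\leq C,
\end{equation}
where $C$ depends only on the metric in a collar of $\Sigma$, a bound for $|\D\zeta|+|\D^2\zeta|$, and a lower bound for $\Ric$ on the support of $\zeta$. In particular $C$ is independent of $\epsilon$.
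\end{theorem}

\begin{proof}
We first prove \eqref{eq:grad} for any smooth solution with $u|_\Sigma=0$ and $u|_{\Sigma'}=\sigma$, where $\sigma\in[0,1]$ is a constant. Note that $0\leq u\leq\sigma$.

Let $d$ be the distance to $\Sigma$, and let $\{d\leq d_0\}$, with $d_0\leq1$, be a collar on which $d$ is smooth. Choose $b\geq1/d_0$ with $b>\Delta d$ on this collar. Then $u\leq bd$ there. Indeed, this holds on the boundary of the collar, and at an interior maximum of $u-bd$ we would have $\D u=b\D d$ and
\[b^2=Lu\leq bLd=b\Delta d<b^2.\]
Similarly $u\geq r-1+\sigma$ on the funnel. This holds for $r=0$ and $r=1$, and at an interior minimum of $u-r$ we would have $\D u=\D r$ and
\[\Lambda^{-2}=Lu\geq Lr=\Delta r=2\Lambda^{-2}.\]
These two barriers give $|\D u|\leq b$ on $\p N$.

Put $q=|\D u|^2$, so that \eqref{eq:nondiv} reads $\Delta u=q+\langle\D u,\D q\rangle/(2W^2)$. Substituting this in Bochner's formula, and using $3|\D^2u|^2\geq(Lu)^2=q^2$, we find that where $q>0$,
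\[\begin{aligned}
\frac12Lq&=|\D^2u|^2+\Ric(\D u,\D u)+\langle\D u,\D q\rangle+\frac{|\D q|^2}{4W^2}-\frac{\langle\D u,\D q\rangle^2}{2W^4}\\
&\geq\frac{q^2}3+\Ric(\D u,\D u)-q^{1/2}|\D q|-\frac{|\D q|^2}{4q}.
\end{aligned}\]
Let $m=\max\zeta^2q$. If $m>b^2$, the maximum is attained at an interior point, where $\zeta|\D q|\leq Cq$ and $\zeta^2Lq\leq Cq$. Multiplying the last display by $\zeta^4$ gives $m^2\leq C(m+m^{3/2})$. This proves \eqref{eq:grad}.

Existence now follows by the continuity method in $\sigma$, starting from $u=0$. The linearization of \eqref{eq:nondiv} has no term of order zero, so it is invertible under Dirichlet conditions \cite[Theorem 6.14]{GT}. This gives openness. For closedness, \eqref{eq:grad} with $\zeta=1$ bounds $u$ in $C^1$. For a fixed smooth quasilinear elliptic equation with boundary data bounded in $C^2$, a $C^1$ bound implies a $C^{1,\alpha}$ bound \cite[Theorem 13.7]{GT}. The Schauder estimates then bound all derivatives.
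\end{proof}

Let $u$ be this solution. By the Hopf lemma and Sard's theorem, its regular values form a relatively open subset of $[0,1]$ that has full measure and contains $0$ and $1$. For a regular value $t$ we write $\Sigma_t=\{u=t\}$, so that $\Sigma_0=\Sigma$. Let $A(t)$ be the area of $\Sigma_t$, and let $n(t)$ be the number of its components that are spheres. We abbreviate $s=|\D u|$.

\begin{theorem}\label{thm:area}
There is a constant $c_\epsilon\in[0,|\Sigma|]$ such that
\[\int_0^1|A(t)-c_\epsilon e^t|\,dt\leq\epsilon\vol(N).\]
\end{theorem}

\begin{proof}
By \eqref{eq:pde} and the divergence theorem, $\int_{\Sigma_t}s/W=c_\epsilon e^t$ with $c_\epsilon=\int_\Sigma s/W$. Since $s\leq W\leq s+\epsilon$, the coarea formula gives
\[\int_0^1|A(t)-c_\epsilon e^t|\,dt=\int_N\frac sW(W-s)\leq\epsilon\vol(N).\qedhere\]
\end{proof}

\begin{theorem}\label{thm:geroch}
Suppose that $\Sigma$ is minimal, that $0<T<1$, and that $R\geq\lambda$ on $\{u\leq T\}$. If $f\geq0$ is a Lipschitz function on $[0,T]$ with $f'\leq f/4$ and $f(T)=0$, then
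\begin{equation}\label{eq:geroch}
\int_0^Tf^2\,(\lambda A-8\pi n)\,dt\leq\frac83\epsilon^2\int_0^T(f')^2A\,dt.
\end{equation}
\end{theorem}

\begin{proof}
Where $s>0$, put $\nu=\D u/s$, $H=\div\nu$, $y=\p_\nu\log s$ and $\delta=\epsilon^2/W^2$. Note that $\delta\leq1$ and $\delta s^2\leq\epsilon^2$. Since $\Delta u=Hs+\p_\nu s$ and $\D^2u(\nu,\nu)=\p_\nu s$, equation \eqref{eq:nondiv} says that
\[H=s-\delta y.\]
For regular values $t$ define
\begin{equation}\label{eq:Q}
Q(t)=\int_{\Sigma_t}\Big(Hs-\frac12s^2\Big)=\int_{\Sigma_t}\Big(\frac12s^2-\delta sy\Big).
\end{equation}
As $\Sigma$ is minimal, $Q(0)\leq0$.

\textit{Regular values.} Near a regular value $t<T$ the level sets move with normal speed $1/s$. Hence
\[\p_\nu H=-s\,\Delta_{\Sigma_t}(1/s)-|\II|^2-\Ric(\nu,\nu),\]
where $\II$ is the second fundamental form. The first term on the right has integral $-\int_{\Sigma_t}|\D_{\Sigma_t}\log s|^2\leq0$. If $K$ is the Gauss curvature of $\Sigma_t$, the Gauss equation gives
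\[|\II|^2+\Ric(\nu,\nu)=\frac12\big(R+|\II|^2+H^2\big)-K\geq\frac\lambda2+\frac34H^2-K,\]
and $\int_{\Sigma_t}K\leq4\pi n$ by Gauss--Bonnet. Therefore
\[\begin{aligned}
Q'&=\int_{\Sigma_t}\Big(\p_\nu H+(H-s)y+H^2-\frac12Hs\Big)\\
&\leq4\pi n-\frac\lambda2A+\int_{\Sigma_t}\Big((H-s)y+\frac14(H-s)^2-\frac14s^2\Big)\\
&\leq4\pi n-\frac\lambda2A-\int_{\Sigma_t}\Big(\frac34\delta y^2+\frac14s^2\Big).
\end{aligned}\]
Combine this with the second expression in \eqref{eq:Q} and complete the square in $fy$. For almost every $t\in[0,T]$ we obtain
\begin{equation}\label{eq:diff}
\begin{aligned}
(f^2Q)'&\leq f^2\Big(4\pi n-\frac\lambda2A\Big)+\int_{\Sigma_t}\Big[f\Big(f'-\frac f4\Big)s^2-\delta\Big(2ff'sy+\frac34f^2y^2\Big)\Big]\\
&\leq f^2\Big(4\pi n-\frac\lambda2A\Big)+\frac43\epsilon^2(f')^2A.
\end{aligned}
\end{equation}

\textit{Critical values.} To integrate \eqref{eq:diff} we need only a crude bound on the growth of $Q$, with constants $C$ that may depend on $u$ and $\epsilon$. By \eqref{eq:nondiv}, $\Delta u=B(\D u,\D u)$ for a smooth tensor $B$. Thus $|\Delta u|\leq Cs^2$ and $|\D\Delta u|\leq Cs$. It follows that $Z=(\Delta u-\frac12s^2)\nu$, extended by zero to $\{s=0\}$, is a $C^1$ vector field with $|\D Z|\leq Cs$. For $\kappa>0$ let $s_\kappa=\sqrt{s^2+\kappa}$. Since $|\D s_\kappa|\leq|\D^2u|$, Bochner's formula gives
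\[s_\kappa\Delta s_\kappa\geq\Ric(\D u,\D u)+\langle\D u,\D\Delta u\rangle\geq-Cs^2.\]
So $\div(Z-\D s_\kappa)\leq Cs$, uniformly in $\kappa$. Now $Q(t)$ is the flux of $Z-\D s$ through $\Sigma_t$. Applying the divergence theorem between regular values $t_1<t_2$ and letting $\kappa\to0$, we get
\[Q(t_2)-Q(t_1)\leq C\int_{\{t_1<u<t_2\}}s=C\int_{t_1}^{t_2}A\,dt.\]
Hence $Q$ extends to $[0,1]$ as the sum of an absolutely continuous function and a nonincreasing one. The singular part of its derivative is therefore nonpositive, and
\[0\leq-f(0)^2Q(0)\leq\int_0^T(f^2Q)'\,dt.\]
Together with \eqref{eq:diff}, this proves \eqref{eq:geroch}.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Write $\lambda=\min_MR_g$ and $A_0=\sys\pi_2(M,g)$. There is nothing to prove unless $\lambda>0$, which we now assume. We use two known results.

\begin{itemize}
\item[(a)] A closed oriented 3-manifold of positive scalar curvature is a connected sum of spherical space forms and copies of $S^2\times S^1$ (Schoen--Yau, Gromov--Lawson, Perelman; see \cite[Theorem 1.29]{Lee}).
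\item[(b)] The infimum $A_0$ is attained by a minimal immersion $S^2\to M$, which is an embedding or a double cover of an embedded projective plane (Meeks--Yau \cite{MY}).
\end{itemize}

The hypotheses of Theorem \ref{thm:main} exclude the spherical space forms, $S^2\times S^1$, and $\RP^3\#\RP^3$. So by (a), $\Gamma=\pi_1(M)$ is a free product $G_1*G_2$ of nontrivial groups, not both of order two. The commutators $[g_1,g_2]$ with $1\ne g_i\in G_i$ freely generate a free group \cite[I.1.3]{Serre}. Thus $\Gamma$ contains a free subgroup of rank two.

In the universal cover $\tM$, every closed connected embedded surface separates, and so is orientable. Moreover:
\begin{equation}\label{eq:sides}
\begin{gathered}
\text{an embedded sphere in $\tM$ is homotopically nontrivial}\\
\text{if and only if both of its sides are unbounded.}
\end{gathered}
\end{equation}
Indeed, a sphere with a bounded side is null-homologous, hence null-homotopic by the Hurewicz theorem. A sphere with two unbounded sides has intersection number $\pm1$ with a proper line, so it is not null-homologous.

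\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\tM$ contains no embedded projective plane, the minimizer in (b) lifts to an embedded minimal sphere $\Sigma\subset\tM$ of area $A_0$. By \eqref{eq:sides}, its two closed sides $\tM_\pm$ are unbounded. Let $d$ be the distance to $\Sigma$ in $(\tM,g)$.

Let $D$ be a positive integer, to be fixed in Claim 2. Choose a compact connected smooth domain $N\subset\tM_+$ that contains $\tM_+\cap\{d\leq D+3\}$. After filling in holes, we may assume that every component of $\tM\setminus N$ is unbounded. Then $\p N=\Sigma\sqcup\Sigma'$ with $\Sigma'\ne\emptyset$. On a thin collar of $\Sigma'$, use a cutoff function to interpolate between $g$ and a metric $\Lambda^2(dr^2+e^{2r}h)$ with $\Lambda$ large. This makes $N$ a band with a funnel, with a metric $\hat g$ such that
\[\hat g\geq g\ \text{ on }N,\qquad\hat g=g\ \text{ on }N\cap\{d\leq D+2\}.\]
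Let $u$, $A$, $n$ and $c_\epsilon$ be the objects that Section \ref{sec:prelim} associates with $(N,\hat g)$ and $\epsilon$.

The first claim is a standard consequence of nonamenability (compare \cite{Brooks}). We include the short proof.

\vspace{9pt}
\noindent\textbf{Claim 1.} There is a constant $C$ such that $\int\varphi\leq C\int|\D\varphi|$ for all compactly supported Lipschitz functions $\varphi\geq0$ on $(\tM,g)$.

\begin{proof}
Let $\alpha,\beta\in\Gamma$ generate a free group of rank two. Joining each $\gamma\in\Gamma$ to $\gamma\alpha$ and $\gamma\beta$ produces a forest in which all vertices have degree four. A set of $k$ vertices spans at most $k$ edges, so at least $2k$ edges leave it. Choose a compact set $\Omega$ whose translates cover $\tM$, and put $F(\gamma)=\int_{\gamma\Omega}\varphi$. Applying the edge count to the sets $\{F>\tau\}$ and integrating over $\tau>0$, we get
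\[2\int_{\tM}\varphi\leq2\sum_\gamma F(\gamma)\leq\sum_\gamma\Big(|F(\gamma)-F(\gamma\alpha)|+|F(\gamma)-F(\gamma\beta)|\Big).\]
Let $\Omega'$ be a compact connected smooth domain containing $\Omega\cup\alpha\Omega\cup\beta\Omega$. By the Poincar\'e inequality on $\Omega'$, the term indexed by $\gamma$ is at most $C\int_{\gamma\Omega'}|\D\varphi|$. The sets $\gamma\Omega'$ have bounded overlap, and the claim follows.
\end{proof}

\noindent\textbf{Claim 2.} If $D$ is large enough, then $\{u<3/4\}\subset\{d<D\}$ for all $\epsilon\leq A_0/\vol(N,\hat g)$.

\begin{proof}
The constants $C_1,C_2$ below do not depend on $D$, $N$ or $\epsilon$. Since $\tM$ covers a closed manifold, we may apply \eqref{eq:grad} with cutoff functions on balls of a fixed small radius. This gives $|\D u|\leq C_1$ on $N\cap\{d\leq D+1\}$.

By the coarea formula, the inequality $g\leq\hat g$, and Theorem \ref{thm:area},
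\[\int_N|\D u|_g\,dV_g\leq\int_0^1A\,dt\leq eA_0.\]
Extend $1-u$ by zero to the rest of $\tM_+$ and by $\max\{1-d,0\}$ to $\tM_-$. Claim 1 then gives $\int_N(1-u)\,dV_g\leq C_2$.

By the maximum principle, every component of $\{u<3/4\}$ meets $\Sigma$. If this set reaches $\{d\geq D\}$, it therefore contains points $x_1,\dots,x_D$ with $d(x_j)=j$. The open balls of radius $\min\{1/2,1/(8C_1)\}$ about these points are disjoint, and $1-u\geq1/8$ on each of them. All balls of this radius in $\tM$ have volume at least some $v>0$. Hence $Dv/8\leq C_2$, which is false for large $D$.
\end{proof}

\noindent\textbf{Claim 3.} For every regular value $t\in(0,1)$ we have $n(t)\leq\lfloor A(t)/A_0\rfloor$.

\begin{proof}
Let $S$ be a sphere component of $\Sigma_t$, and suppose that it bounds a bounded open set $U\subset\tM$. The components of $\tM\setminus N$ are unbounded and miss $S$, so $U\subset N$. The maximum principle gives $u\equiv t$ on $U$, which is impossible at a regular value. By \eqref{eq:sides}, $S$ is homotopically nontrivial, and so is its projection to $M$. Thus $|S|_{\hat g}\geq|S|_g\geq A_0$.
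\end{proof}

Now fix $D$ as in Claim 2, fix $(N,\hat g)$, and let $\epsilon\to0$ along a sequence such that $c_\epsilon\to c\in[0,A_0]$. By Theorem \ref{thm:area}, $A\to ce^t$ in $L^1(0,1)$. Passing to a subsequence, we may assume that the convergence holds almost everywhere and with an integrable majorant.

The limit $c$ is positive. To see this, fix an embedded tube $B^2\times[0,1]$ in $N$ that runs from $\Sigma$ to $\Sigma'$. Along each of its fibers $u$ goes from $0$ to $1$. So $\int_0^1A\,dt=\int_N|\D u|$ has a positive lower bound independent of $\epsilon$.

Let $0<T\leq\log2$. Since $\log2<3/4$, Claim 2 shows that $R_{\hat g}\geq\lambda$ on $\{u\leq T\}$ for small $\epsilon$. Apply Theorem \ref{thm:geroch} with
\[f(t)=e^{t/4}\min\big\{1,(T-t)/\sqrt\epsilon\big\}.\]
For $\epsilon\leq1$ we have $\epsilon^2(f')^2\leq2\epsilon$, so the right side of \eqref{eq:geroch} tends to zero. On the left side we insert Claim 3. As $ce^t/A_0$ is an integer for only finitely many $t\in[0,T]$, dominated convergence gives
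\[\int_0^Te^{t/2}\Big(\lambda ce^t-8\pi\Big\lfloor\frac{ce^t}{A_0}\Big\rfloor\Big)\,dt\leq0\qquad\text{for all }T\in(0,\log2].\]
If $c<A_0$, the integrand would be positive near $t=0$, contradicting this inequality for small $T$. Hence $c=A_0$, and the integer part equals $1$ on $[0,\log2)$. The case $T=\log2$ now reads
\[\frac23\lambda A_0\big(2\sqrt2-1\big)\leq16\pi\big(\sqrt2-1\big).\]
Therefore
\[\lambda A_0\leq24\pi\cdot\frac{\sqrt2-1}{2\sqrt2-1}=24\pi\cdot\frac{2-\sqrt2}{4-\sqrt2}.\qedhere\]
\end{proof}

\end{document}
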